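\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newenvironment{proof}
{\par\smallskip\noindent{\bf Proof.}\quad}
{\hfill\rule{2mm}{3mm}\par\medskip}

\newcommand{\M}{{\mathcal M}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Z}{{\mathcal Z}}
\newcommand{\LL}{{\mathcal L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\title{On the circuit property for triangulations of oriented matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a triangulation of a point configuration, the positive and negative
parts of a circuit are never both faces. Santos asked whether the same is
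true for triangulations of non-realizable oriented matroids. We prove that
it is, in every rank. More generally, any two cells of a subdivision of an
oriented matroid are separated by a covector.
\end{abstract}

\section{Introduction}

Two simplices spanned by points of a finite configuration {\it intersect
properly} if their intersection is the face spanned by their common
vertices. This can be expressed through the oriented matroid of the
configuration in two ways. One can require that a new point which lies in
both simplices also lies in their common face. Alternatively, one can
require that no circuit has its positive part in one simplex and its
negative part in the other.

We will say that a collection of simplices has the {\it circuit property} if
every two of them meet the second requirement. Rambau \cite{Ram}
characterized the triangulations of a point configuration by the circuit
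property together with a pseudomanifold condition. This characterization
has become a standard tool, both in proofs and in computer enumeration (see
\cite{DRS}).

Triangulations of oriented matroids were introduced by Billera and Munson
\cite{BM}, who used the first requirement, with single element extensions
playing the part of new points. Anderson \cite{And} studied triangulations
of totally cyclic oriented matroids in connection with combinatorial
differential manifolds. Santos \cite{S} gave a definition that includes
both, and proved several equivalent forms of it. One of these forbids
circuits $C$ for which the positive part $C^+$ lies in one simplex while
the whole support of $C$, except for one element of $C^+$, lies in another.
This excludes only some of the circuits that the circuit property excludes,
as Figure \ref{fig:star} shows. In Section 2 of \cite{S}, Santos left open
the question whether every triangulation has the circuit property. To our
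knowledge, no answer has been published.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[thick] (90:2)--(210:2)--(330:2)--cycle;
\draw[thick,dashed] (30:2)--(150:2)--(270:2)--cycle;
\foreach \a in {30,90,150,210,270,330} \draw[fill] (\a:2) circle [radius=.07];
\node at (90:2.35) {$1$};  \node at (210:2.35) {$2$};
\node at (330:2.35) {$3$}; \node at (30:2.35) {$4$};
\node at (150:2.35) {$5$}; \node at (270:2.35) {$6$};
\end{tikzpicture}
\caption{The circuit $(12,45)$ has one part in each triangle. Every such
circuit has two elements outside of either triangle.}
\label{fig:star}
\end{figure}

For a realizable oriented matroid the answer is immediate. The convex hulls
of the two parts of a circuit meet, and one adds a common point to the
configuration. The same argument works whenever the oriented matroid can be
extended by such a point. However, a non-Euclidean oriented matroid has a
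line and a hyperplane that do not meet in any extension, and examples occur
already in rank 4 (see Sections 7.5 and 10.5 of \cite{OMbook}). Two
simplices might therefore cross without any extension detecting it. We show
that this cannot happen inside a triangulation, or inside a subdivision
with arbitrary cells.

\begin{theorem}\label{main}
Let $\sigma$ and $\tau$ be cells of a subdivision of an oriented matroid
$\M$. Then $\M$ has a covector that is positive on $\sigma\setminus\tau$,
zero on $\sigma\cap\tau$, and negative on $\tau\setminus\sigma$. In
particular, every triangulation of an oriented matroid has the circuit
property.
\end{theorem}

It follows that Rambau's characterization is valid for all oriented
matroids (Corollary \ref{equiv}). We also find that the cells met by a
segment in general position form a single path, with no additional cycles
(Corollary \ref{path}).

The proof does not try to construct a common point. It uses only
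lexicographic extensions, which always exist. They settle the special case
in which $\sigma\cap\tau$ is a facet of $\tau$. From that case we deduce
that the faces which can be separated from a given set of elements form a
complex with no homology. This forces the remaining cells to be connected
through ridges, and the theorem follows. The comparison of a complex with
the covectors that are positive on its faces is in the spirit of Dowker's
theorem \cite{Dow} and of Edelman's work on acyclic sets \cite{Ede}, and the
shift of degrees in Proposition \ref{homology} is modeled on the Thom
isomorphism. The only topological tool that we need is the long exact
homology sequence.

\section{Oriented matroids}

Our reference for oriented matroids is \cite{OMbook}. Throughout, $\M$ is an
oriented matroid of rank $r\ge1$ on a finite set $E$. For a sign vector $X$,
the sets $X^+$, $X^-$ and $X^0$ consist of the elements at which $X$ has the
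indicated sign. We write $X\le Y$ if $X^+\subseteq Y^+$ and
$X^-\subseteq Y^-$. The composition $X\circ Y$ agrees with $X$ where $X$ is
nonzero, and with $Y$ elsewhere.

The set of covectors contains $0$ and is closed under negation and
composition. If covectors $X$ and $Y$ have opposite nonzero signs at $e$,
then one can {\it eliminate} $e$ between them. The result is a covector that
is zero at $e$ and agrees with $X\circ Y$ at each element where $X$ and $Y$
do not have opposite nonzero signs. Cocircuits are the minimal nonzero
covectors. A covector $X$ and a circuit $C$ are {\it orthogonal}: either all
of the products $X_eC_e$ are zero, or both signs occur among them.

The covectors of the restriction $\M(A)$ are the restrictions to $A$ of the
covectors of $\M$. There is a covector that vanishes on $A$ but not at $e$
if and only if $\rank(A\cup e)>\rank(A)$. The covectors that vanish on a set
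of rank $r-1$ are $0$ and a pair of opposite cocircuits.

If a covector $X$ is nonnegative on $\sigma\subseteq E$, then
$\sigma\cap X^0$ is a {\it face} of $\sigma$, {\it defined} by $X$. A face
of rank $\rank(\sigma)-1$ is a {\it facet}. Composition shows that an
intersection of faces is a face, and that the faces of a face $\rho$ of
$\sigma$ are the faces of $\sigma$ contained in $\rho$. The facets of $E$
are the zero sets of the nonnegative cocircuits.

We will use the following four results from \cite{OMbook}.

\begin{description}
\item[(O1)] (Proposition 3.7.2) If $X$ is a covector with $X_e\ne0$, then
there is a cocircuit $Y\le X$ with $Y_e\neq0$. The same holds for vectors
and circuits.

\item[(O2)] (The painting lemma, Section 3.4) Let $P,N,Z$ be disjoint
subsets of $E$, and let $e\in P\cup N$. Consider the sign vectors that are
nonnegative on $P$, nonpositive on $N$, and nonzero at $e$. They include
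either a covector that vanishes on $Z$, or a circuit with support in
$P\cup N\cup Z$, but not both.

\item[(O3)] (Theorem 4.1.14) The faces of a set $\sigma$ form a lattice that
is graded by the rank function of $\M$. Every interval of length two in this
lattice has exactly two middle elements.

\item[(O4)] (Propositions 7.1.4 and 7.2.4) Let $b_1,\ldots,b_k$ be
independent, and let $s\in\{+,-\}$. There is a {\it lexicographic extension}
$\M\cup p$ of rank $r$, written $p=[b_1^s,\ldots,b_k^s]$, in which the
cocircuits that are nonzero at $p$ are obtained as follows. Take a cocircuit
$Y$ of $\M$ that is nonzero at some $b_i$, and put $Y_p=sY_{b_i}$ for the
least such $i$.
\end{description}

For an extension $\M\cup p$ and $A\subseteq E$, we write $p\in\conv(A)$ if
there is a circuit $C$ with $C^+\subseteq A$ and $C^-=\{p\}$. By (O1) and
(O2), $p\notin\conv(A)$ if and only if some cocircuit is nonnegative on $A$
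and negative at $p$.

We say that $\sigma$ and $\tau$ are {\it separated} if some covector is
positive on $\sigma\setminus\tau$, zero on $\sigma\cap\tau$, and negative on
$\tau\setminus\sigma$.

\begin{lemma}\label{weak}
Suppose that $\rho=\sigma\cap\tau$ is a face of $\sigma$ and a facet of
$\tau$. If a covector $X$ is zero on $\rho$, nonnegative on $\sigma$, and
negative at some element of $\tau$, then $\sigma$ and $\tau$ are separated.
\end{lemma}

\begin{proof}
Up to sign, the only nonzero covector of $\M(\tau)$ that vanishes on $\rho$
is the one that defines $\rho$. Hence $X$ is negative on all of
$\tau\setminus\rho$. If $X'$ defines $\rho$ as a face of $\sigma$, then
$X\circ X'$ separates $\sigma$ and $\tau$.
\end{proof}

\section{Subdivisions and fans}

\begin{definition}\label{defsub}
A {\it subdivision} of $\M$ is a nonempty collection $S$ of subsets of $E$,
its {\it cells}, with these properties:
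\begin{enumerate}
\item Each cell has rank $r$.
\item If $\sigma,\tau\in S$ and $\M\cup p$ is an extension with
$p\in\conv(\sigma)$ and $p\in\conv(\tau)$, then $p\in\conv(\sigma\cap\tau)$.
\item The intersection of two cells is a face of each of them.
\item Each facet of a cell lies in a facet of $E$ or in another cell.
\end{enumerate}
A {\it triangulation} is a subdivision whose cells are bases.
\end{definition}

This is Definition 4.5 of \cite{S}, except that condition 4 is stated there
with exactly two cells. We only need the weaker form. For bases, condition 3
holds automatically.

\subsection{The fan of a subdivision}

We first isolate the properties of a subdivision that will be used. They do
not mention extensions.

\begin{definition}
A {\it fan} in $\M$ is a nonempty family $\Phi$ of subsets of $E$ such that:
\begin{description}
\item[(F1)] Every face of a member is a member, and every member is a face
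of a member of rank $r$.
\item[(F2)] The intersection of two members is a face of each of them.
\item[(F3)] If $\sigma,\tau\in\Phi$ and $\sigma\cap\tau$ is a facet of
$\tau$, then $\sigma$ and $\tau$ are separated.
\end{description}
Members of rank $r$ are {\it cells}, and members of rank $r-1$ are {\it
ridges}. The fan is {\it complete} if every ridge lies in at least two
cells.
\end{definition}

By (F2), a member that is properly contained in another member is a face of
it, and has smaller rank.

\begin{lemma}\label{twosides}
A ridge $\beta$ of a fan lies in at most two cells. If there are two, then a
cocircuit vanishing on $\beta$ separates them.
\end{lemma}

\begin{proof}
Two distinct cells containing $\beta$ intersect in $\beta$. By (F3) they are
separated by one of the two opposite cocircuits that vanish on $\beta$.
Three cells cannot be pairwise on opposite sides of this cocircuit.
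\end{proof}

\begin{lemma}\label{isfan}
The family $\Phi(S)$ of all faces of cells of a subdivision $S$ is a fan.
\end{lemma}

\begin{proof}
Property (F1) is clear. Let $\sigma$ and $\tau$ be faces of cells $\sigma'$
and $\tau'$, and put $\mu=\sigma'\cap\tau'$. The sets $\sigma\cap\mu$ and
$\tau\cap\mu$ are faces of $\mu$. Their intersection $\rho=\sigma\cap\tau$
is therefore a face of $\mu$, hence of $\sigma'$ and $\tau'$, and hence of
$\sigma$ and $\tau$. This proves (F2).

Now let $\rho$ be a facet of $\tau$. We look for a covector as in Lemma
\ref{weak}. If $\tau\subseteq\sigma'$, we take the negative of a covector
that defines $\sigma$ as a face of $\sigma'$.

Otherwise, choose $v\in\tau\setminus\sigma'$ and a base $b_1,\ldots,b_k$ of
$\rho$, and extend $\M$ by $p=[b_1^+,\ldots,b_k^+,v^+]$. A cocircuit that is
nonnegative on $\tau'$ is nonnegative at $p$, so $p\in\conv(\tau')$. Since
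$\mu$ is a face of $\tau'$ that does not contain $v$, (O1) gives a cocircuit
of $\M$ that vanishes on $\mu$ and is negative at $v$. Its extension is
negative at $p$, so $p\notin\conv(\mu)$. Condition 2 now implies
$p\notin\conv(\sigma')$. Thus some cocircuit $Y$ is nonnegative on $\sigma'$
and negative at $p$. The $b_i$ belong to $\sigma'$, so (O4) forces $Y$ to
vanish at all of them and to be negative at $v$. Then $Y$ vanishes on
$\rho$, and Lemma \ref{weak} applies.
\end{proof}

\subsection{Completing the fan}

If $\M$ has no nonnegative cocircuit, then $\Phi(S)$ is complete. In general
we make it complete by adding a cone over its boundary.

\begin{lemma}\label{complete}
For every subdivision $S$ of $\M$, there is an extension $\M\cup q$ of rank
$r$ with a complete fan that contains $\Phi(S)$.
\end{lemma}

\begin{proof}
Let $q=[b_1^-,\ldots,b_r^-]$ for a base $b_1,\ldots,b_r$ of $\M$. Call a
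ridge of $\Phi(S)$ {\it exposed} if it lies in only one cell, and let
$\Gamma$ be the family of faces of exposed ridges. By condition 4 and (O4),
for each $\alpha\in\Gamma$ there is a cocircuit $Y^\alpha$ of $\M\cup q$
that is zero on $\alpha$, nonnegative on $E$, and negative at $q$. In
particular, $\rank(\alpha\cup q)=\rank(\alpha)+1$. We also have:
\begin{description}
\item[$(*)$] For any covector $X$ and any $s\in\{+,-,0\}$, some covector has
sign $s$ at $q$ and agrees with $X$ on the zero set of $Y^\alpha$.
\end{description}
Indeed, we can take $(-Y^\alpha)\circ X$, or $Y^\alpha\circ X$, or the
result of eliminating $q$ between these two.

Define $\Phi=\Phi(S)\cup\{\alpha\cup q:\alpha\in\Gamma\}$. By $(*)$, the
faces of $\alpha\cup q$ are the sets $\gamma$ and $\gamma\cup q$, where
$\gamma$ is a face of $\alpha$. Properties (F1) and (F2) follow.

For (F3), let $\sigma,\tau\in\Phi$, with $\sigma\cap\tau$ a facet of $\tau$.
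Put $\alpha=\sigma\setminus q$ and $\beta=\tau\setminus q$. There are four
cases.
\begin{enumerate}
\item If $q\notin\sigma\cup\tau$, we use Lemma \ref{isfan}.

\item If $q\in\tau\setminus\sigma$, we apply Lemma \ref{weak} to $Y^\beta$.

\item Suppose that $q\in\sigma$ and that $Y^\alpha$ vanishes on $\beta$.
Whether or not $q\in\tau$, the set $\alpha\cap\beta$ is a facet of $\beta$,
so a covector separates $\alpha$ and $\beta$. By $(*)$ we may assume that
its sign at $q$ is $0$ if $q\in\tau$, and $+$ if $q\notin\tau$. It then
separates $\sigma$ and $\tau$.

\item Suppose that $q\in\sigma$ and that $Y^\alpha_v=+$ for some
$v\in\beta$. If $q\notin\tau$, we apply Lemma \ref{weak} to $-Y^\alpha$. If
$q\in\tau$, we eliminate $q$ between $-Y^\alpha$ and $Y^\beta$. The result
is zero at $q$, agrees with $Y^\beta$ on $\alpha$, and is negative at $v$.
Again Lemma \ref{weak} applies.
\end{enumerate}

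It remains to check completeness. A ridge $\beta$ of $\Phi(S)$ lies either
in two cells of $S$, or in one cell of $S$ and in $\beta\cup q$. Every other
ridge of $\Phi$ is $\alpha\cup q$ for some $\alpha\in\Gamma$ of rank $r-2$.
Count the pairs consisting of a ridge $\beta$ and a cell $\sigma$ of
$\Phi(S)$ with $\alpha\subset\beta\subset\sigma$. The number of pairs is
even by (O3). By Lemma \ref{twosides}, the number of exposed ridges
containing $\alpha$ is then even. It is not zero, so $\alpha\cup q$ lies in
at least two cells.
\end{proof}

\section{The faces on one side of a covector}

In this section $\Phi$ is a complete fan in $\M$. For $\rho\in\Phi$, let
$\Phi_\rho$ be the family of members that contain $\rho$, and let $\LL_\rho$
be the set of covectors that vanish on $\rho$.

A {\it complex over $\rho$} is a family $K\subseteq\Phi_\rho$ that contains,
along with each of its members, all faces of that member which contain
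$\rho$. Let $C_n(K)$ be the vector space over $\mathbb F_2$ whose basis is
the set of members of $K$ of rank $n$. Let $\partial\varphi$ be the sum of
the facets of $\varphi$ that contain $\rho$. Then $\partial^2=0$ by (O3), so
we have homology groups $H_n(K)$, and relative groups $H_n(K',K)$ for
$K\subseteq K'$. The member $\rho$ plays the part of the empty face in
reduced homology. Note that the degree is the rank.

We call $K$ {\it exact} if all of its homology groups vanish. We call an
inclusion $K\subseteq K'$ an {\it equivalence} if it induces isomorphisms on
homology, that is, if all $H_n(K',K)$ vanish. If $K\subseteq K'\subseteq
K''$ and two of the three inclusions are equivalences, so is the third.

For $X\in\LL_\rho$ and $\X\subseteq\LL_\rho$, define complexes over $\rho$
by
$$K_\rho(X)=\{\varphi\in\Phi_\rho:\varphi\setminus\rho\subseteq X^+\},
\qquad K_\rho(\X)=\bigcup_{X\in\X}K_\rho(X).$$
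If $X\le Y$, then $K_\rho(X)\subseteq K_\rho(Y)$. In the realizable case
with $\rho=\emptyset$, the fan decomposes a sphere, and $K_\rho(X)$ consists
of the faces inside an open hemisphere. We want to show that it is exact for
every oriented matroid.

A {\it fiber} of $\LL_\rho$ is a set of the form
$\{X\in\LL_\rho:X_e=W_e\mbox{ for all }e\in A\}$, where $W\in\LL_\rho$ and
$A\subseteq E$. A fiber is {\it proper} if it does not contain $0$.

\begin{lemma}\label{split}
Let $\X$ be a fiber of $\LL_\rho$ whose covectors do not all have the same
sign at $e$. Then the sets $\X_s=\{X\in\X:X_e=s\}$, for $s\in\{+,-,0\}$, are
fibers, and
$$K_\rho(\X_+)\cup K_\rho(\X_-)=K_\rho(\X),\qquad
K_\rho(\X_+)\cap K_\rho(\X_-)=K_\rho(\X_0).$$
\end{lemma}

\begin{proof}
If $X\in\X_+$ and $Y\in\X_-$, eliminating $e$ gives a covector $Z$ that
agrees with $X$ and $Y$ wherever they agree. Thus $Z\in\X_0$ and
$K_\rho(X)\cap K_\rho(Y)\subseteq K_\rho(Z)$. If $Z\in\X_0$ and
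$X\in\X\setminus\X_0$, then $Z\circ X$ and $Z\circ(-X)$ belong to $\X$ and
have opposite signs at $e$. Their complexes both contain $K_\rho(Z)$. These
two observations show that the three sets are nonempty, and they give both
equations.
\end{proof}

\begin{lemma}\label{transport}
Let $\rho\in\Phi$. Suppose that $K_\psi(X)$ is exact whenever $\psi\in\Phi$
properly contains $\rho$ and $0\ne X\in\LL_\psi$. Then the following
inclusions are equivalences:
\begin{enumerate}
\item $K_\rho(X)\subseteq K_\rho(Y)$, for $X,Y\in\LL_\rho$ with
$0\neq X\le Y$.
\item $K_\rho(X)\subseteq K_\rho(\X)$, for a proper fiber $\X$ of $\LL_\rho$
and $X\in\X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, note that $X$ is nonnegative on every $\varphi\in K_\rho(Y)$.
Label $\varphi$ by its face $\varphi\cap X^0$. The members with label $\rho$
form $K_\rho(X)$. If $\psi$ is any other label that occurs, then
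$\psi\setminus\rho\subseteq Y^+$, and so the members with label $\psi$ are
exactly those of $K_\psi(X)$. A face of such a member has label $\psi$ if it
contains $\psi$, and a smaller label otherwise. We can therefore pass from
$K_\rho(X)$ to $K_\rho(Y)$ through a sequence of complexes, adding the
members with one label at a time, smaller labels first. The relative chain
complex of the step that adds $\psi$ is the chain complex of $K_\psi(X)$
over $\psi$. By hypothesis it has no homology, so every step is an
equivalence.

For part 2 we use induction on $|\X|$. There is nothing to prove if
$|\X|=1$. Otherwise, split $\X$ as in Lemma \ref{split} into three smaller
proper fibers. Choose $Z\in\X_0$ and $Y\in\X_+$. Then $Z\circ Y\in\X_+$. By
part 1 and induction, the inclusions
$$K_\rho(Z)\subseteq K_\rho(Z\circ Y)\subseteq K_\rho(\X_+)
\quad\mbox{and}\quad K_\rho(Z)\subseteq K_\rho(\X_0)$$
are equivalences. Hence $K_\rho(\X_0)\subseteq K_\rho(\X_+)$ is an
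equivalence. By Lemma \ref{split}, this inclusion has the same relative
chain complex as $K_\rho(\X_-)\subseteq K_\rho(\X)$, which is therefore an
equivalence too. The same holds with $+$ and $-$ exchanged. Thus
$K_\rho(\X_s)\subseteq K_\rho(\X)$ is an equivalence for all three signs
$s$. We finish by applying the induction hypothesis to the fiber $\X_s$ that
contains $X$.
\end{proof}

\begin{proposition}\label{homology}
For every member $\rho$ of a complete fan $\Phi$, the following hold.
\begin{enumerate}
\item $K_\rho(\X)$ is exact for every proper fiber $\X$ of $\LL_\rho$. In
particular, $K_\rho(X)$ is exact for $0\ne X\in\LL_\rho$.
\item $H_r(\Phi_\rho)\cong\mathbb F_2$, and $H_n(\Phi_\rho)=0$ for $n\ne r$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $m=r-\rank(\rho)$. If $m=0$, then $\LL_\rho=\{0\}$ and
$\Phi_\rho=\{\rho\}$. If $m=1$, Lemma \ref{twosides} shows that
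$\Phi_\rho=\{\rho,\sigma,\sigma'\}$ for two cells $\sigma$ and $\sigma'$,
and that the complexes of the proper fibers are $\{\rho,\sigma\}$ and
$\{\rho,\sigma'\}$. Both statements hold in these cases.

Let $m\ge2$. By induction, Lemma \ref{transport} applies to $\rho$. By (F1)
and (O3), there is a member $\tau$ that has $\rho$ as a facet. Choose
$e_1\in\tau\setminus\rho$, and then $e_2,\ldots,e_m\in E$ so that
$\rho\cup\{e_1,\ldots,e_m\}$ has rank $r$. Define
$$\Z_i=\{X\in\LL_\rho:X_{e_1}=\cdots=X_{e_i}=0\},\qquad
\Sigma_i=K_\rho(\Z_i)\qquad(0\le i\le m),$$
$$\Z_i^\pm=\{X\in\Z_{i-1}:X_{e_i}=\pm\},\qquad
D_i^\pm=K_\rho(\Z_i^\pm)\qquad(1\le i\le m).$$
The sets $\Z_i^\pm$ are proper fibers, and they partition
$\LL_\rho\setminus\{0\}$. We have $\Sigma_m=\{\rho\}$. We also have
$\Sigma_0=\Phi_\rho$, because $\rho$ is a face of every member containing
it. Lemma \ref{split} gives
\begin{equation}\label{halves}
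D_i^+\cup D_i^-=\Sigma_{i-1},\qquad D_i^+\cap D_i^-=\Sigma_i.
\end{equation}

We claim that
\begin{equation}\label{nested}
D_{i+1}^s\subseteq D_i^t\ \mbox{ is an equivalence for }1\le i<m
\mbox{ and }s,t\in\{+,-\}.
\end{equation}
To see this, take $X\in\Z_{i+1}^s$ and $Y\in\Z_i^t$, so that
$X\circ Y\in\Z_i^t$. By Lemma \ref{transport}, the inclusions
$K_\rho(X)\subseteq D_{i+1}^s$ and
$K_\rho(X)\subseteq K_\rho(X\circ Y)\subseteq D_i^t$ are equivalences, and
the claim follows.

By (\ref{halves}), $H_n(\Sigma_{i-1},D_i^-)=H_n(D_i^+,\Sigma_i)$. For $i<m$,
(\ref{nested}) and the exact sequence of the triple
$D_{i+1}^-\subseteq\Sigma_i\subseteq D_i^+$ show that the latter group is
isomorphic to $H_{n-1}(\Sigma_i,D_{i+1}^-)$. Repeating this, we get
\begin{equation}\label{shift}
H_n(\Phi_\rho,D_1^-)\cong H_{n-m+1}(D_m^+,\{\rho\})\quad\mbox{for all }n.
\end{equation}

Next we identify the left side. No member of $D_1^-$ contains $e_1$, so none
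contains $\tau$. Conversely, suppose that $\varphi\in\Phi_\rho$ does not
contain $\tau$. Then $\varphi\cap\tau$ is a proper face of $\tau$ that
contains the facet $\rho$, so it equals $\rho$. By (F3), $\varphi$ and
$\tau$ are separated, which gives $\varphi\in D_1^-$. Thus
$D_1^-=\Phi_\rho\setminus\Phi_\tau$, and
\begin{equation}\label{star}
H_n(\Phi_\rho,D_1^-)=H_n(\Phi_\tau),
\end{equation}
where $\Phi_\tau$ is viewed as a complex over $\tau$.

Now apply part 2 to $\tau$. By (\ref{shift}) and (\ref{star}), the homology
of the pair $(D_m^+,\{\rho\})$ is one-dimensional and lies in degree
$r-m+1=\rank(\rho)+1$. In particular, $D_m^+$ has a member of that rank. The
boundary of this member is $\rho$. The connecting map from the homology of
the pair to the homology of $\{\rho\}$ is therefore onto. Both spaces are
one-dimensional, so the map is an isomorphism, and $D_m^+$ is exact.

Since $m\ge2$, (\ref{nested}) now shows that all $D_i^\pm$ are exact. Every
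nonzero $X\in\LL_\rho$ lies in some $\Z_i^\pm$, so $K_\rho(X)$ is exact by
Lemma \ref{transport}. Another use of that lemma gives part 1. Part 2
follows from (\ref{star}) and the exactness of $D_1^-$.
\end{proof}

\section{Separating two cells}

Let $\rho$ be a member of a complete fan $\Phi$, and let $A$ be a nonempty
subset of $E\setminus\rho$. We say that $\varphi\in\Phi_\rho$ {\it meets $A$
over $\rho$} if no covector in $\LL_\rho$ is positive on
$\varphi\setminus\rho$ and negative on $A$. If $\varphi$ meets $A$, then so
does every member that contains $\varphi$. We can thus define a graph
$G_\rho(A)$. Its nodes are the cells in $\Phi_\rho$ that meet $A$, and each
ridge in $\Phi_\rho$ that meets $A$ is an edge joining its two cells.

\begin{proposition}\label{connected}
Any two nodes of $G_\rho(A)$ are joined by a path.
\end{proposition}

\begin{proof}
The members of $\Phi_\rho$ that do not meet $A$ form the complex
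$N=K_\rho(\X)$, where $\X$ is the set of covectors in $\LL_\rho$ that are
negative on $A$. The set $\X$ is either empty or a proper fiber, so $N$ is
exact.

Let $c\in C_r(\Phi_\rho)$ be the sum of the nodes of one component of
$G_\rho(A)$. A ridge that meets $A$ has both or neither of its cells in this
component. Hence $\partial c$ is a cycle of $N$, and there is $c'\in C_r(N)$
with $\partial c'=\partial c$. No cell occurs in both $c$ and $c'$, so
$c+c'$ is a nonzero cycle of degree $r$.

There are no chains of degree $r+1$, so by Proposition \ref{homology} the
complex $\Phi_\rho$ has just one nonzero cycle of degree $r$. The sum of all
of its cells is such a cycle, since each ridge lies in two cells. Therefore
every cell of $\Phi_\rho$ that is not in $N$ occurs in $c$.
\end{proof}

\begin{theorem}\label{fansep}
Any two members of a complete fan are separated.
\end{theorem}

\begin{proof}
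Suppose not. Among the pairs of members that are not separated, choose
$\sigma,\tau$ so that $\rho=\sigma\cap\tau$ is as large as possible. The set
$A=\tau\setminus\rho$ is nonempty, since otherwise a covector defining the
face $\tau$ of $\sigma$ would separate them. Because $\rho$ is a face of
$\tau$, some $W\in\LL_\rho$ is negative on $A$.

Call $\varphi\in\Phi_\rho$ {\it bad} if $\varphi\cap\tau=\rho$ and $\varphi$
meets $A$ over $\rho$. Then $\sigma$ is bad. We claim that every member
$\varphi'$ that contains a bad member $\varphi$ is bad. Certainly $\varphi'$
meets $A$. If $\varphi'\cap\tau$ were larger than $\rho$, then some covector
$X$ would separate $\varphi'$ and $\tau$. This $X$ would be zero on $\rho$,
positive on $\varphi\setminus\rho$, and nonpositive on $A$. The covector
$X\circ W$ would then show that $\varphi$ does not meet $A$. This proves the
claim.

It follows that there is a bad cell. Suppose that an edge of $G_\rho(A)$ has
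a bad cell as one of its ends. The ridge that gives this edge meets $A$ and
intersects $\tau$ in $\rho$, so it is bad. By the claim, the other end is
bad. Proposition \ref{connected} now implies that every node of $G_\rho(A)$
is bad. But a cell that contains $\tau$ is a node, because it contains $A$,
and it is not bad. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}\quad
By Lemma \ref{complete} and Theorem \ref{fansep}, the cells $\sigma$ and
$\tau$ are separated by a covector of an extension of $\M$. Its restriction
$X$ to $E$ is a covector of $\M$ that separates them.

Suppose that $C$ is a circuit with $C^+\subseteq\sigma$ and
$C^-\subseteq\tau$. None of the products $X_eC_e$ is negative, so by
orthogonality all of them are zero. Thus the support of $C$ lies in
$\sigma\cap\tau$. This is impossible if $\sigma$ is a base.
\hfill\rule{2mm}{3mm}

\begin{corollary}\label{equiv}
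Let $S$ be a nonempty collection that satisfies conditions 1, 3 and 4 of
Definition \ref{defsub}. The following are equivalent:
\begin{description}
\item[(a)] $S$ is a subdivision.
\item[(b)] Any two cells of $S$ are separated.
\item[(c)] If $\sigma,\tau\in S$ and $C$ is a circuit with
$C^+\subseteq\sigma$ and $C^-\subseteq\tau$, then the support of $C$ lies in
$\sigma\cap\tau$.
\end{description}
In particular, a nonempty collection of bases is a triangulation if and only
if it satisfies condition 4 and has the circuit property.
\end{corollary}

\begin{proof}
We have just seen that (a) implies (b) and that (b) implies (c).

Assume (c), and apply (O2) with $P=\sigma\setminus\tau$,
$N=\tau\setminus\sigma$ and $Z=\sigma\cap\tau$. For each $e\in P\cup N$, the
circuit alternative is excluded, so we obtain a covector. The composition of
these covectors separates $\sigma$ and $\tau$. This gives (b).

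Assume (b), and suppose that $p\in\conv(\sigma)$ and $p\in\conv(\tau)$, as
shown by circuits $C$ and $C'$ of $\M\cup p$. Let $X$ be a covector of
$\M\cup p$ that separates $\sigma$ and $\tau$. Orthogonality with $C$ gives
$X_p\ge0$, and orthogonality with $C'$ gives $X_p\le0$. So $X_p=0$, and then
$X$ vanishes on $C^+$. Hence $C^+\subseteq\sigma\cap\tau$, which proves
condition 2.
\end{proof}

\section{The cells along a segment}

Suppose that $r\ge2$ and that $\M$ has no nonnegative cocircuit. Let $S$ be
a subdivision whose cells have the empty set as a face, as is the case for a
triangulation. Let $\M\cup\{f,h\}$ be an extension of rank $r$ in which
every circuit that contains $f$ or $h$ has $r+1$ elements.

Santos defines a graph $G_{[f,h]}$ whose nodes and edges are the cells and
ridges $\varphi$ for which there is a vector with positive part $\varphi$
and negative part $\{f,h\}$. In the realizable case these are the faces met
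by the segment from $f$ to $h$. The proof of Lemma 4.6 of \cite{S} shows
that one component of $G_{[f,h]}$ is a path from the cell whose convex hull
contains $f$ to the cell whose convex hull contains $h$. That argument does
not exclude further components. In a non-Euclidean oriented matroid, the
hyperplanes that cross a line need not be linearly ordered along it, so one
might expect cycles to appear.

\begin{corollary}\label{path}
The graph $G_{[f,h]}$ is a path.
\end{corollary}

\begin{proof}
The family $\Phi(S)$ is a complete fan in $\M$, and so also in
$\M\cup\{f,h\}$. By Proposition \ref{connected}, it is enough to show that
$G_{[f,h]}=G_\emptyset(\{f,h\})$.

By (O2) and composition, a member $\varphi$ meets $\{f,h\}$ over $\emptyset$
if and only if there is a circuit $C$ with $C^+\subseteq\varphi$ and
$C^-\subseteq\{f,h\}$. A vector with parts $\varphi$ and $\{f,h\}$ yields
such a circuit by (O1). Conversely, let $C$ be such a circuit. Since
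$\emptyset$ is a face of $\varphi$, orthogonality shows that $C^-$ is
nonempty. The support of $C$ therefore has $r+1$ elements and contains a
base $B$. For each other element $e$ of $\varphi\cup\{f,h\}$, take the
circuit in $B\cup e$ that has the required sign at $e$. Composing $C$ with
these circuits gives a vector with parts $\varphi$ and $\{f,h\}$.
\end{proof}

When $S$ is the normal fan of the feasible region of an oriented matroid
program, the path is the one traced by the parametric simplex method between
two objectives. The corollary says that the method visits every vertex that
passes the optimality test for a positive combination of the two objectives,
whether or not the program is Euclidean.

\section{Incomplete fans}

Completeness cannot be dropped from Theorem \ref{fansep}, even for
realizable oriented matroids of rank 3. The faces of the two triangles of
Figure \ref{fig:star} form a fan, but the triangles are not separated. Our
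argument for a single pair of cells thus depends on all of the other cells.
It does not decide for which oriented matroids condition 2 of Definition
\ref{defsub}, imposed on just two bases, implies that those bases are
separated.

\end{document}
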